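# MDR Codes Unrolled: A Short Proof of Optimal Rebuilding and Encoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A RAID-6 code should survive two disk failures, rebuild one disk with few reads, and encode with few XORs. Wang, Yin and Wang proved that their recursively defined MDR codes meet all three goals optimally. Their proof passes through a matrix criterion for optimal repair and two recurrences for the XOR counts. This paper gives a shorter, self-contained proof for the same codes. When the rows are viewed as vertices of a hypercube, each block of the second parity disk is a sum of one term from each neighbouring row. The repair procedure and both XOR counts can be read off this formula. Two failures are tolerated because every matrix that has to be inverted squares to the identity. The matching lower bounds follow by counting. The formula also splits an MDR code into two independent halves, so the strip size can be halved at no cost.

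## I. Introduction

A RAID-6 array protects $k$ data disks with a row parity disk P and a second parity disk Q. Each disk holds $r$ blocks. Rebuilding a data disk from row parity alone reads $kr$ blocks, and a well-designed Q disk saves almost half of them. Wang, Yin and Wang [1] obtained this saving over $\mathbb F_2$ with their MDR codes, which are built by repeating a doubling step. Their main result is the following, for every $k\ge1$ and $r=2^k$.

- **(a)** The MDR code tolerates any two disk failures.
- **(b)** A data disk or the P disk can be rebuilt by reading $r/2$ blocks from each surviving disk, and the Q disk by reading $kr$ blocks. No RAID-6 code with a row parity disk does better.
- **(c)** P and Q can be computed together with $k-1$ XORs per parity block, which is the minimum.
- **(d)** The repair of a data disk or the P disk costs $k-1$ XORs per lost block.
- **(e)** The doubling step preserves (a) and (b) for any initial code, of any strip size, whose optimal repairs of the data and P disks read the same rows on all surviving disks.

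Consider $k=2$, with data disks $a,b$ and row parity $p=a+b$. Label the rows by two bits. The Q disk is

$$
\begin{aligned}
q(00)&=a(10)+b(01), &\qquad q(01)&=a(11)+p(00),\\
q(10)&=a(00)+b(11), & q(11)&=a(01)+p(10).
\end{aligned}
$$

Each block takes one term from each row whose label differs from its own in one bit. If $b$ fails, we read rows $00$ and $10$. Row parity gives $b(00)$ and $b(10)$, and the two equations on the left give $b(01)$ and $b(11)$. The same picture holds for every $k$. This paper makes three contributions.

1) We write the MDR code as a single formula and read off (a), (d) and the upper bounds in (b) and (c). No repair criterion or recurrence is needed. The same reasoning gives (e).

2) We prove the lower bounds in (b) by counting codewords. We also prove the lower bound in (c), which [1] quotes from the literature.

3) We show that half of an MDR code already has properties (a)–(d), with $r=2^{k-1}$.

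Section II reviews earlier work and Section III fixes notation. Section IV bounds the disk I/O from below. Section V proves (a), (b) and (e), and Section VI proves (c) and (d). Section VII draws further consequences, and Section VIII concludes.

## II. Related Work

The bound $(k+1)r/2$ goes back to Dimakis *et al.* [2]. Labelling rows by binary vectors and repairing from half of the cube is the idea behind the Zigzag codes of Tamo *et al.* [3] and the codes of Cadambe *et al.* [4]. The latter also use commuting coding matrices to verify the MDS property. Both constructions need a field larger than $\mathbb F_2$.

En Gad *et al.* [5] gave binary codes with $r=2^{k-1}$ and optimal repair of the data disks. They prove the MDS property by induction along an explicit decoding order. The Butterfly codes of [6] continue this line. The conclusion of [1] announces codes with $r=2^{k-1}$ and $k$ XORs per coding block, and its authors published further constructions in [7]. The transformations of [8], [9] give binary codes with optimal repair of all disks. They spend extra XORs and, by Theorem 1 below, cannot keep a row parity disk, so they do not yield the result of [1].

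The codes, the repair sets and the reuse of partial row sums in this paper all come from [1]. What is new is the argument, in particular the involution property in Theorem 2, which we have not seen elsewhere. Table I compares it with the proof in [1], the only earlier proof of (a)–(e) known to us.

**Table I. Comparison between the two proofs.**

| Claim | Proof in [1] | Proof here |
|---|---|---|
| Disk I/O bounds | Reduction to minimizing non-zero columns, then rank estimates | Counting codewords |
| Two failures | Induction on block matrices | Each matrix squares to $I$ |
| Optimal repair | Sub-matrix criterion, proved separately and carried through the induction | One unknown term per equation |
| Encoding cost | Recurrence | A sum of $k$ terms |
| Recovery cost | Second recurrence, on sub-matrices, in two cases | The same sum |

## III. Preliminaries and Notations

All arithmetic is over $\mathbb F_2$. Since XOR acts bitwise, we treat a block as one bit and a disk as a function on the set of $r$ rows. The data disks hold $d_1,\dots,d_k$, and their *prefix sums* are

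$$s_j=d_1+\cdots+d_j .$$

The P and Q disks hold

$$p=s_k,\qquad q=A_1d_1+\cdots+A_kd_k,$$

where the $A_i$ are $r\times r$ matrices. As in [1], the data disks and the P disk are called *basic*. A code of this form is a $(k,r)$ *RAID-6 code* if any two disks can be recovered from the others. Equivalently, no non-zero codeword is supported on two disks.

We use the standard test [10]: the code is RAID-6 if and only if

$$\text{all } A_a \text{ and all } A_a+A_b\ (a<b) \text{ are invertible.}\tag{1}$$

Indeed, by row parity, a non-zero codeword supported on two disks has the same vector $u\ne0$ on two basic disks and has $q=0$. This means $A_au=0$ or $(A_a+A_b)u=0$.

A *repair* of a disk is a set of blocks on the other disks whose contents determine it. Its size is its *disk I/O*. A repair is *aligned* if it consists of the same $r/2$ rows on all $k+1$ surviving disks.

## IV. The Counting Approach

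A repair must distinguish any two codewords that differ on the failed disk. This observation gives all the disk I/O bounds.

**Theorem 1.** *In a $(k,r)$ RAID-6 code, every repair of a basic disk reads at least $(k+1)r/2$ blocks, and every repair of the Q disk reads at least $kr$ blocks.*

*Proof.* Suppose a basic disk fails, and let $n_a$ blocks be read from surviving disk $a$. Fix two survivors $a,b$. The other $k$ disks determine the codeword, and there are $2^{kr}$ codewords, so these disks can be filled arbitrarily. Put any vector on the failed disk and zero on the remaining $k-1$. The resulting $2^r$ codewords can be distinguished only by the blocks read from $a$ and $b$. Hence $n_a+n_b\ge r$. Averaging over all pairs of the $k+1$ survivors gives the first bound.

Now let Q fail, and suppose two basic blocks in one row are unread. Set these two to $1$ and all other basic blocks to $0$. Row parity holds, so this defines a codeword. It has $q\ne0$, since it cannot be supported on two disks, yet the repair cannot distinguish it from zero. So at least $k$ blocks are read in every row. ∎

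**Remark.** The description of equality in [1, Theorems 2 and 3] follows in the same way. Let $k\ge2$, and suppose a basic disk is repaired with exactly $(k+1)r/2$ reads. Then $n_a+n_b=r$ for all pairs, so every $n_a=r/2$.

Let $C$ be the set of rows read on all surviving basic disks. Any vector vanishing on $C$ can be put on the failed disk and cancelled, row by row, in unread basic blocks. Only the blocks read from Q distinguish these $2^{r-|C|}$ codewords, so $|C|\ge r/2$. Thus every surviving basic disk is read exactly on $C$.

## V. MDR Codes in Closed Form

### A. The Construction

The doubling step of [1] adds a data disk $d_{k+1}$ and doubles the number of rows. The new Q disk is

$$
q'=\sum_{i=1}^{k}\begin{bmatrix}A_i&0\\0&A_i\end{bmatrix}d_i+Ud_{k+1}+Ls_{k+1},
\qquad
U=\begin{bmatrix}0&I\\0&0\end{bmatrix},\quad
L=\begin{bmatrix}0&0\\I&0\end{bmatrix}.
\tag{2}
$$

The coefficients in (2) are the matrices called $B'_i$ in [1]. The MDR codes start from $k=1$, $r=2$ and $q=Ud_1+Ls_1$.

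Label the rows by $x\in\mathbb F_2^k$. The bit $x_j$ is $0$ in the upper half and $1$ in the lower half created when $d_j$ was added. Let $e_j$ be the $j$-th unit vector, and let $U_j,L_j$ be $U,L$ acting on bit $j$:

$$(U_jf)(x)=(1+x_j)\,f(x+e_j),\qquad (L_jf)(x)=x_j\,f(x+e_j).$$

Each step keeps the earlier terms and appends two more, so the MDR code is $q=\sum_{j=1}^k(U_jd_j+L_js_j)$. That is,

$$
\boxed{\;q(x)=\sum_{j:\,x_j=0}d_j(x+e_j)\;+\sum_{j:\,x_j=1}s_j(x+e_j).\;}
\tag{3}
$$

A reader new to MDR codes may take (3) as the definition.

### B. Fault Tolerance and Optimal Repair

**Theorem 2.** *Formula (3) defines a $(k,2^k)$ RAID-6 code in which every basic disk has an aligned repair.*

*Proof.* Let $X_j=U_j+L_j$, the operator that flips bit $j$. Then $X_j^2=I$ and $U_j^2=L_j^2=0$. Operators with different indices commute, since they act on different bits. As $d_a$ occurs in $s_j$ exactly when $j\ge a$,

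$$
\begin{aligned}
A_a&=X_a+\sum_{j>a}L_j,\\
A_a+A_b&=X_a+\sum_{a<j<b}L_j+U_b\qquad(a<b).
\end{aligned}
\tag{4}
$$

Over $\mathbb F_2$, the square of a sum of commuting matrices is the sum of their squares. Both matrices in (4) therefore square to $I$, which proves (1).

To repair $d_i$, read the rows with $x_i=0$. Row parity restores $d_i$ in these rows, so every $d_j$ and $s_j$ is known there. For such a row $x$, all the rows $x+e_j$ with $j\ne i$ have also been read. Hence (3) has just one unknown term, $d_i(x+e_i)$. These terms are precisely the missing half of $d_i$.

To repair P, read the rows with $x_k=1$. In the same way, the only unknown term of (3) is $s_k(x+e_k)=p(x+e_k)$. ∎

The Q disk is rebuilt from the $kr$ data blocks. Together with Theorem 1, this proves (a) and (b).

### C. Other Initial Codes

The next theorem is needed only for (e).

**Theorem 3.** *If every basic disk of a $(k,r)$ RAID-6 code has an aligned repair, then (2) defines a $(k+1,2r)$ RAID-6 code with the same property.*

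*Proof.* Write $\hat A_i=\operatorname{diag}(A_i,A_i)$, which commutes with $U$ and $L$. The matrices to be tested in (1) are $\hat A_a+\hat A_b$, $\hat A_a+L$, $\hat A_a+U$ and $U+L$. The first is invertible by hypothesis. The others square to the invertible matrices $\hat A_a^2$, $\hat A_a^2$ and $I$.

To repair $d_i$ with $i\le k$, read its old repair rows in both halves and complete them by row parity. Since $U$ and $L$ only move blocks between corresponding rows of the two halves, we can subtract $Ud_{k+1}+Ls_{k+1}$ from $q'$ on these rows. In each half we now know the old codeword $(d_1,\dots,d_k,s_k,\sum_j A_jd_j)$ on its repair rows. The old repair then returns $d_i$.

To repair $d_{k+1}$, read the upper half. There $q'$ equals the lower half of $d_{k+1}$ plus known terms. To repair the new P disk, read the lower half. There $q'$ equals the upper half of $s_{k+1}$ plus known terms. In both cases row parity supplies the other half. ∎

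This contains Theorem 5 of [1]. Its condition (P2) is alignment. Its condition (P1), for the new code, says that $\hat A_1,\dots,\hat A_k$ are invertible, which holds by (1). We did not need to assume (P1) for the initial code.

## VI. Achieving the Minimum Encoding Overhead

Within one row, the data and the prefix sums are linked by $s_1=d_1$ and the $k-1$ relations

$$s_{j-1}+d_j+s_j=0\qquad(2\le j\le k).\tag{5}$$

### A. Encoding Complexity

**Theorem 4.** *The P and Q disks of the MDR code can be computed together with $k-1$ XORs per parity block. No XOR-based RAID-6 code can be encoded with fewer.*

*Proof.* In each row, (5) gives $s_2,\dots,s_k=p$ with $k-1$ XORs. By (3), each $q(x)$ is then a sum of $k$ available terms. The lower bound, for which [1] cites [11], is proved in the Appendix. ∎

**Example.** Let $k=3$, and give row $x$ the number $1+x_1+2x_2+4x_3$. Row $3$ is $x=(0,1,0)$, so $q(3)=d_1(4)+s_2(1)+d_3(7)$. This agrees with the block worked out in [1, Section VI-A].

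### B. Recovery Complexity

**Theorem 5.** *The repairs in Theorem 2 cost $k-1$ XORs per lost block.*

*Proof.* Suppose $d_i$ is lost. In each row that is read, compute $s_1,\dots,s_{i-1}$ forwards from $d_1$, and $s_k,\dots,s_i$ backwards from $p$. Then $d_i=s_{i-1}+s_i$, or simply $d_1=s_1$ if $i=1$. If P is lost, compute all the prefix sums forwards. In every case each relation in (5) is used once, for $k-1$ XORs.

Each remaining lost block is, by (3), the sum of $q(x)$ and $k-1$ terms that are now available. ∎

This completes the proof of (a)–(e).

## VII. Discussions

### A. Update Disk I/O

The summands of $A_a$ in (4) have disjoint supports. The matrix $X_a$ has $r$ ones and each $L_j$ has $r/2$. A block of $d_a$ thus affects one P block and, on average, $1+(k-a)/2$ Q blocks. Averaging over $a$ gives the update cost $(k+7)/4$, which [1] obtains from a third recurrence.

### B. Strip Size

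Call a row even or odd according to the Hamming weight of its label.

**Theorem 6.** *For $k\ge2$, the even rows of the basic disks and the odd rows of the Q disk form a $(k,2^{k-1})$ RAID-6 code with properties (a)–(d).*

*Proof.* In (3), the rows $x$ and $x+e_j$ have opposite parity. So the listed blocks and the remaining blocks share no defining equation, and the MDR code is the direct sum of two codes. Each summand tolerates two failures. The procedures above act on the summands separately, with the same cost per block. For $k\ge2$, fixing one bit selects half of the even rows and half of the odd rows, so each repair of a basic disk still reads half of every survivor. The lower bounds hold for every $r$. ∎

Thus the strip size announced in the conclusion of [1] is attained inside the original codes, with $k-1$ XORs per block in place of $k$. We did not have the full texts of [6] and [7], and the half code may be equivalent to a code given there. We claim no priority for the code itself.

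### C. En Gad's Codes

The same argument shortens the MDS proof in [5]. Let $k$ be odd. After a Gray-code relabelling of the rows, the code of [5] is that of Theorem 6, with $s_j$ in (3) replaced by the cyclic window $d_j+d_{j-1}+\cdots+d_{j-(k-1)/2}$.

Each $A_a$ is then $X_a$ plus some $L_j$ with $j\ne a$. Of two distinct indices, exactly one lies in the window of the other, say $a$ in that of $b$. So $A_a+A_b$ is $X_a+U_b$ plus some $L_j$ with $j\ne a,b$. All these matrices again square to $I$.

## VIII. Conclusion

We reproved the main result of Wang, Yin and Wang, including its lower bounds and its form for arbitrary initial codes. For the MDR codes, everything rests on formula (3). It has $k$ terms, which gives the XOR counts. Exactly one term leaves a given half of the cube, which gives the repair. Its operators commute across different bits, which gives the tolerance of two failures. The sub-matrix criterion of [1, Theorem 4] is neither used nor reproved.

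## Appendix: Proof of the Lower Bound in Theorem 4

The following count is a direct form of the transposition argument applied to Hamming codes in [12]. It allows any sharing of intermediate sums and does not assume row parity.

Take an encoder with $n=kr$ inputs, $2r$ outputs and $g$ two-input XOR gates, none of them unused. Call the inputs and gates *nodes*. A *use* of a node is an appearance as an operand or as an output, so there are $2g+2r$ uses in all. Every non-zero codeword has at least three non-zero blocks. Hence each input affects at least two outputs, and no two inputs affect exactly the same outputs.

Start at an input and move forward as long as the current node has exactly one use. The walk cannot leave through an output, since the input would then affect only that output. It therefore stops at a node with at least two uses. The input reaches this node by a single path and affects the outputs only through it. So different inputs stop at different nodes.

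Thus all $n+g$ nodes are used, and at least $n$ of them are used at least twice. This gives $2g+2r\ge(n+g)+n$, that is, $g\ge 2r(k-1)$. ∎
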